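\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\cli}{Cliff}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{Prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{question}[lem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Maximal genus and Clifford index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H45, 14H51, 14J28}
\keywords{algebraic curve, linear system, Clifford index, genus bound, $K3$ surface}

\begin{abstract}
Let $C$ be a smooth complex curve of genus $g$, neither hyperelliptic nor bielliptic, whose Clifford index is computed by a $g^r_d$ with $r\ge3$ and $d\le g-1$. Write $d=2n(r-1)+m$ with $0\le m<2(r-1)$. We determine exactly which values of $g$ occur when $n\le 3$ or $n\ge 8$, and for every $n$ when $m=0$ or $m\ge r-1$. All these values occur on $K3$ surfaces. The upper bound for $n=2$ is the theorem of Coppens--Martens and Choi--Kim--Kim. If $m=0$ and $g$ is maximal, then $n$ times the series is canonical, with no exception.
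\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge4$. The Clifford index of a line bundle $\cL$ is $\deg\cL-2h^0(\cL)+2$, and the Clifford index $c=\cli(C)$ is the least such number among line bundles with $h^0\ge2$ and $h^1\ge2$. Those of them which attain the minimum are said to compute it. Their degrees are restricted as follows.

\begin{thm}[\cite{CM}, Theorem C; \cite{CKK}, Theorem 1.3]\label{old}
Let $C$ be neither hyperelliptic nor bielliptic, and let $\cM$ compute the Clifford index of $C$ with $d=\deg\cM\le g-1$. Then:

\noindent $(a)$ $d\le 2c+4$;

\noindent $(b)$ if $g\ge2c+5$ and $d>\frac{3c}2+3$, then $g=2c+5$ and $|\cM|=|F+F'|$ for two pencils $|F|$, $|F'|$ of degree $c+2$.
\end{thm}

Part $(b)$, due to Choi, Kim and Kim, extends Corollary 3.2.5 of Coppens and Martens \cite{CM}. They also prove that $\cM$ is then half-canonical, unless $C$ covers an elliptic curve with degree $\frac{c+2}2$. The possible degrees for $2c+1\le g\le2c+4$ are realized in \cite{D}, and curves with $d=2c+4$ are studied further in \cite{KM}.

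Theorem \ref{old} bounds the genus when $d>\frac{3c}2+3$, and gives no information on it for smaller $d$. In this paper we look for the best bound in every degree. Let $h^0(\cM)=r+1\ge4$, and write
\[
\rho=r-1,\qquad d=2n\rho+m,\qquad 0\le m<2\rho .
\]
Then $c+2=d-2\rho$. Part $(a)$ says that $n\ge2$, and $d>\frac{3c}2+3$ means that $n=2$. Define
\[
G(r,d)=n^2\rho+nm+1-\varepsilon,
\]
where $\varepsilon=0$ if $m=0$, and otherwise
\[
\varepsilon=\max\Bigl\{1,\ \min\Bigl\{\rho+1-m,\ \Bigl\lceil\frac{(n-2)m}4\Bigr\rceil\Bigr\}\Bigr\}.
\]

\begin{thm}\label{main}
Let $C$ be neither hyperelliptic nor bielliptic, and let $\cM$ compute the Clifford index of $C$ with $\deg\cM=d\le g-1$ and $h^0(\cM)=r+1\ge4$.
\begin{enumerate}
\item If $m=0$, then $g\le n^2\rho+1$, with equality if and only if $\cM^n=K$.
\item If $m>0$, then $g\le n^2\rho+nm$.
\item If $n\le3$ or $n\ge8$, then $g\le G(r,d)$.
\end{enumerate}
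\end{thm}

For $n=2$, part (1) removes the exception in \cite{CKK}; in view of \cite{KM} we claim no priority for this special case. In the other direction, every genus up to $G(r,d)$ occurs, subject to the necessary conditions $g\ge d+1$ and $g\ge2c+1$.

\begin{thm}\label{exist}
Let $r\ge3$, $d\ge4r-4$ and
\begin{equation}\label{range}
\max\{d+1,\ 2d-4r+1\}\le g\le G(r,d).
\end{equation}
Then some $K3$ surface contains a smooth curve of genus $g$, neither hyperelliptic nor bielliptic, whose Clifford index is computed by a complete $g^r_d$.
\end{thm}

\begin{cor}\label{cor}
Let $r\ge3$ and $d\ge 4r-4$, and exclude the case
\begin{equation}\label{gap}
4\le n\le7\quad\text{and}\quad \tfrac4{n-2}<m<\rho .
\end{equation}
Then a pair $(C,\cM)$ as in Theorem \ref{main} with invariants $g,r,d$ exists if and only if \eqref{range} holds.
\end{cor}

We do not determine the maximal genus in the case \eqref{gap}, except for $r=3$. There our results place it between $G(r,d)$ and $n^2\rho+nm$.

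On a $K3$ surface of degree $2\rho$, the Hodge index theorem gives $g\le d^2/4\rho+1$. The number $G(r,d)$ is smaller by $m^2/4\rho+\varepsilon$. The two terms in the minimum defining $\varepsilon$ come from $\cM^{n+1}\otimes K^{-1}$: this bundle must either fail to move or have Clifford index at least $c$.

The proof of Theorem \ref{old}$(b)$ uses a count of quadrics of rank at most $4$, as in \cite{ELMS}, to estimate $h^0(\cM^2)$. In Section 2 we extend this estimate to other products by computing a Chern number on the Grassmannian of pencils. This number has the same shape as Castelnuovo's number of secant planes, which is used in \cite{ELMS} and \cite{CM}. In Section 3 we apply the estimate to pencils in $|\cM|$, and in Section 4 to pencils in $|K\otimes\cM^{1-n}|$. Theorem \ref{exist} is proved in Section 5.

\medskip
\noindent{\bf Notations}

We write $K$ for the canonical bundle of $C$ and $\ell$ for length. For finite-dimensional complex subspaces $U,V$ of a field, $UV$ is the span of all products and $(U:V)=\{\xi:\xi V\subset U\}$. A {\it pencil} in $V$ is a two-dimensional subspace. By {\it Hopf's lemma} we mean that the image of a bilinear map without zero divisors on $A\times B$, with $A,B\ne0$, spans a space of dimension at least $\dim A+\dim B-1$ (\cite{ACGH}, p.~108).

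\section{Products of linear systems}

In this section we estimate $\dim UV$; see \cite{BCZ} for this language in function fields. We call $(U,V)$ {\it regular} if $(U:P)=(U:V)$ for every pencil $P\subset V$. In that case $U'=(U:V)$ also forms a regular pair with $V$, since $(U':P)=((U:P):V)$.

\begin{Prop}\label{chern}
Let $(U,V)$ be regular, with $\dim V=k+2$, $\dim U=u\ge2$ and $\dim(U:V)=u'$. Put $e=\dim UV-2u+u'$.
\begin{enumerate}
\item If $k\ge2$, then $e\ge2k-1$. Moreover $e\ge2k$ unless $U=\xi V$ for some $\xi$, in which case $u=k+2$ and $u'=1$.
\item We also have $e\ge2k$ if $k=0$, or if $k=1$, $u\ge10$ and $\dim(U:V^2)\le1$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\cP$ be the tautological bundle on the Grassmannian of pencils in $V$, which has dimension $2k$. By regularity, the Koszul complex gives an exact sequence of vector bundles
\[
0\to U'\otimes\det\cP\to U\otimes\cP\to UV\otimes\cO\to\mathcal E\to0
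\]
with $\mathcal E$ of rank $e$. Thus $e\ge0$, and $e\ge2k$ whenever $c_{2k}(\mathcal E)\ne0$.

If $\alpha,\beta$ are the Chern roots of $\cP^*$, then
\[
c(\mathcal E)=\frac{(1-\alpha-\beta)^{u'}}{((1-\alpha)(1-\beta))^{u}}
=\sum_i\binom{u'}i\frac{(-\alpha\beta)^i}{((1-\alpha)(1-\beta))^{u-u'+i}} .
\]
By Cauchy's formula, the Schur polynomial $s_{(j,j)}=(\alpha\beta)^j$ has coefficient $\frac1{j+1}\binom{N+j-1}j\binom{N+j-2}j$ in the Schur expansion of $((1-\alpha)(1-\beta))^{-N}$. Put $y=u-u'+k$. We obtain $c_{2k}(\mathcal E)=\gamma_k$, where
\[
\sum\gamma_jz^j=(1-z)^{u'}f(z),\qquad f=\sum\nu_jz^j,\qquad
\nu_j=\frac1{j+1}\binom{y-1}j\binom{y-2}j .
\]
The polynomial $f$ satisfies $z(1-z)f''+(2+(2y-4)z)f'=(y-1)(y-2)f$. With $a_j=u+k-j$, $\gamma_0=1$ and $\gamma_{-1}=0$, this becomes
\begin{equation}\label{rec}
j(j+1)\gamma_j=\bigl(y(y-1)-2ja_j\bigr)\gamma_{j-1}-a_ja_{j-1}\gamma_{j-2}.
\end{equation}

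We prove (1) by induction on $u$, together with the two equivalent inequalities
\begin{equation}\label{hodge}
u\le2+\frac{y^2}{4k},\qquad u'\le2+\frac{(y-2k)^2}{4k}.
\end{equation}
These are trivial for $u'\le1$. If $u'=0$, then $y\ge k+2$ and $\gamma_k=\nu_k>0$. If $U'=\mathbb C\xi$ and $U\ne\xi V$, then $y\ge2k+2$. Hence $\nu_k/\nu_{k-1}=\frac{(y-k)(y-k-1)}{k(k+1)}>1$, and $\gamma_k=\nu_k-\nu_{k-1}>0$. If $U=\xi V$, regularity says that the kernel of $\mathrm{Sym}^2V\to V^2$ contains no nonzero quadric of rank $\le4$. Such quadrics form a closed cone of dimension $4k+2$. So $\dim V^2\ge4k+2$, that is, $e\ge2k-1$.

Now let $u'\ge2$, and put $u''=\dim(U':V)$ and $y'=u'-u''+k$. By Hopf's lemma $u'<u$. Since $U'V\subset U$, induction gives $y\ge y'+2k$, or else $u'=k+2$, $u''=1$ and $y\ge4k$. In both cases the second inequality of \eqref{hodge} follows. If $u''\ge1$, Hopf's lemma gives $y'\ge2k+1$, so $y\ge4k$. If $u''=0$, then $y\ge u'+3k$, so $u\le2y-4k$ and $4ku\le y^2$.

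For $k=2$ we have $y\ge8$ in either case, and \eqref{hodge} gives
\[
\gamma_2\ge\nu_2-u'\nu_1=\nu_1\Bigl(\frac{(y-2)(y-3)}6-u'\Bigr)>0 .
\]
For $k\ge3$ we claim that
\begin{equation}\label{two}
4(k-1)(u+1)\le y(y-1),\qquad 3ku<y(y-1).
\end{equation}
If $y\ge4k$, this follows from \eqref{hodge}, because $y^2/k\ge y+12k$ and $y^2/4>y+6k$. If $u''=0$, it follows from $4ku\le y^2$, $u\ge y-k$ and $y\ge3k$.

Suppose that $\gamma_{j-1}>0$ and $j\gamma_{j-1}\ge a_{j-1}\gamma_{j-2}$, as is the case for $j=1$. Then \eqref{rec} gives
\[
j(j+1)\gamma_j\ge\bigl(y(y-1)-3ja_j\bigr)\gamma_{j-1}.
\]
Since $u\ge k$, the numbers $ja_j$ increase for $j\le k$. So for $j\le k-1$, \eqref{two} gives $(j+1)\gamma_j\ge a_j\gamma_{j-1}>0$, and we may continue. For $j=k$ it gives $\gamma_k>0$. This proves (1).

In (2) only $k=1$ needs proof. The inequality $e\ge0$ for $(U',V)$ gives $u\ge2u'-1$. Hence $u-u'\ge\max\{5,u'-1\}$, and $\gamma_1=\binom{u-u'}2-u'>0$.
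\end{proof}

\section{Powers of a line bundle computing the Clifford index}

In this section and the next, $(C,\cM)$ is as in Theorem \ref{main}. The bundle $\cM$ is base point free, and by \cite{KKM} (see \cite{CKK}, Proposition 2.1) it defines a birational morphism $\varphi:C\to Y\subset\mathbb P^r$. We work on $Y$, with dualizing sheaf $\omega$ and arithmetic genus $p\ge g$. Put $V=H^0(\cO_Y(1))$, so that $\dim V=\rho+2$.

The letter $\cF$ denotes a torsion-free sheaf of rank one on $Y$, viewed inside the function field. We set $\deg\cF=\chi(\cF)-\chi(\cO_Y)$, $\cF^\vee=\mathcal Hom(\cF,\omega)$ and
\[
\Delta(\cF)=h^0(\cF(1))-2h^0(\cF)+h^0(\cF(-1)).
\]
Duality gives $\Delta(\cF)=\Delta(\cF^\vee)$. Since $(H^0(\cF):V)=H^0(\cF(-1))$, Proposition \ref{chern} bounds $\Delta(\cF)$ from below when $(H^0(\cF),V)$ is regular and $h^0(\cF)\ge2$.

\begin{lem}\label{cliff}
\begin{enumerate}
\item If $h^0(\cF)\ge s+2$ with $s\ge0$, then $\deg\cF\ge\min\{g,\ d-2\rho+2s\}$.
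\item If $\cL$ is a line bundle on $Y$ with $h^0(\cL)\ge4$ and $\deg\cL<2(d-2\rho)$, then $h^0(\cL^2)\ge4h^0(\cL)-6$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Locally we may rescale $\cF$ so that $\cO_Y\subset\cF\subset\varphi_*\cO_C$. Hence the line bundle $\cF\cO_C$ has degree at most $\deg\cF$. It has at least $s+2$ sections, and it contributes to the Clifford index if its degree is less than $g$.

(2) Every pencil on $C$ has degree at least $d-2\rho$, so $\varphi^*\cL$ is not a sum of two moving divisors. Thus $(H^0(\cL):P)=\mathbb C$ for each pencil $P\subset H^0(\cL)$, and Proposition \ref{chern}(1) applies.
\end{proof}

For a finite subscheme $Z\subset Y$, let $H_Z$ be its Hilbert function and let $v(Z)=H_Z(1)$. We call $Z$ {\it small} if $v(Z)\le\rho$. The base scheme of any pencil in $V$ is small. On a sheaf of finite length we trivialize $\cO(1)$ by a linear form, so that $1\in V$.

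We use the following standard fact, familiar from Gale duality. If $Z$ fails to impose independent conditions on forms of degree $j$, then some nonempty $Z'\subset Z$ satisfies
\begin{equation}\label{gale}
H_{Z'}(i)+H_{Z'}(j-i)\le\ell(Z')\qquad(0\le i\le j).
\end{equation}
Indeed, take a nonzero functional on $\cO_Z$ vanishing on $V^j$, and divide by the largest ideal in its kernel. The functional defines a nondegenerate pairing on the quotient $\cO_{Z'}$, for which $V^i$ and $V^{j-i}$ are orthogonal.

\begin{lem}\label{small}
A small scheme $Z$ is contained in a Cartier divisor of degree at most $2v(Z)$, and it imposes independent conditions on cubics. In particular the singular points of $Y$ are double points, so $Y$ is Gorenstein.
\end{lem}

\begin{proof}
Let $D$ be the divisor on $C$ defined by $I_Z\cO_C$. Then $h^0(\cM(-D))\ge\rho+2-v(Z)\ge2$, so $\deg D\le2v(Z)$. At each point of $Z$, a general element of $I_Z$ generates $I_Z\cO_C$. These elements define a Cartier divisor on $Y$ of degree $\deg D$ which contains $Z$.

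If $Z$ failed to impose independent conditions on cubics, then the scheme $Z'$ in \eqref{gale} would satisfy $H_{Z'}(2)>H_{Z'}(1)\ge\ell(Z')/2$. This contradicts \eqref{gale} for $i=1$.
\end{proof}

\begin{lem}\label{dev}
Let $\cQ$ be a sheaf of finite length on $Y$, generated by a subspace $T$ with $\dim TV-\dim T<\rho$. Then
\begin{enumerate}
\item $TV^3=\cQ$;
\item $\cQ$ is annihilated by the ideal of a Cartier divisor of degree at most $2\dim TV$;
\item in every quotient of $\cQ$, the image of $TV$ has at least half the dimension.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $0\ne t\in T$ with $\cO t$ of least length. Then $T\cap\cO t=\mathbb Ct$. Indeed, if $ft\in T$ and $x$ is in the support of $t$, then $(f-f(x))t\in T$ generates a smaller module, so it is zero. Dividing by $\cO t$ and repeating, we get a filtration of $\cQ$ with exactly $\dim T$ nonzero quotients $\cO_{Z_i}$, each generated by an element of $T$.

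Now $\sum v(Z_i)\le\dim TV$, so $\sum(v(Z_i)-1)<\rho$ and all $Z_i$ are small. Apply Lemma \ref{small} to the $Z_i$ for (1) and (2), and to their subschemes for (3).
\end{proof}

\begin{lem}\label{pole}
\begin{enumerate}
\item Suppose that $\cF^\vee(-j)$ is globally generated, with $j\ge3$. Let $\xi\notin H^0(\cF)$ be a rational section with $I_Z\xi\subset\cF$. Then $Z$ is not small, and $\ell(Z)\ge j\rho+2$ if $j\ge4$.
\item If $\cF^\vee(-2)$ is globally generated, then $(H^0(\cF),V)$ is regular.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $Z$ imposes independent conditions on forms of degree $j$. Then $H^0(\cF^\vee)$ maps onto $\cF^\vee/I_Z\cF^\vee$. By duality $H^0((I_Z\cF^\vee)^\vee)=H^0(\cF)$, whereas $\xi$ lies in the first space only. So the conditions are dependent, and $Z$ is not small.

Take $Z'$ as in \eqref{gale}. For $i\le j-3$ we have $V^{i+3}\ne\cO_{Z'}$, so $H_{Z'}(i+1)\ge H_{Z'}(i)+\rho$ by Lemma \ref{dev}(1). For $j\ge4$ we conclude that $\ell(Z)\ge H_{Z'}(2)+H_{Z'}(j-2)\ge j\rho+2$.

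(2) Apply (1) with $j=3$ to $\cF(-1)$ and the base scheme of a pencil.
\end{proof}

Assume now that $n\ge3$, and define $\delta$ by
\[
p=n^2\rho+nm+1-\delta .
\]
Put $h_j=h^0(\cO_Y(j))$, $U_j=H^0(\omega(-j))$ and $u_j=\dim U_j=h_j-jd+p-1$. By Lemma \ref{pole}, $(U_j,V)$ is regular for $j\ge2$. Let $\kappa_1=\kappa_{n-1}=2\rho-1$ and $\kappa_j=2\rho$ for $1<j<n-1$, and put
\[
\tau_j=\Delta(\cO_Y(j))-\kappa_j,\qquad t_j=\sum_{1\le i<j}(j-i)\tau_i .
\]
Summing second differences gives, for $1\le j\le n-1$,
\begin{equation}\label{hilb}
h_j=j^2\rho+2+t_j,\qquad u_j=(n-j)^2\rho+(n-j)m-\delta+2+t_j ,
\end{equation}
and also $u_n=1-\delta+t_n$.

\begin{Prop}\label{first}
Let $n\ge3$ and $\delta<\rho$. Then $\tau_j\ge0$ for $1\le j\le n-1$, and $t_n\le\delta$. In particular $\delta\ge0$. If $\delta=0$, then $m=0$ and $\omega=\cO_Y(n)$.
\end{Prop}

\begin{proof}
Lemma \ref{cliff}(2) gives $\tau_1\ge0$. If $\tau_1,\dots,\tau_{j-1}\ge0$, then \eqref{hilb} gives $u_j\ge2$, and even $u_j>\rho+2$ when $j\le n-2$. So Proposition \ref{chern} gives
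\begin{equation}\label{prod}
u_{j-1}\ge\dim U_jV\ge2u_j-u_{j+1}+\kappa_j=u_{j-1}-\tau_j\qquad(2\le j\le n-1),
\end{equation}
and $\tau_j\ge0$ by induction.

\noindent{\bf Claim}: $u_n\le1$.

Otherwise let $j\ge n$ be the largest integer with $u_j\ge2$. Proposition \ref{chern} gives $\Delta(\cO_Y(i))\ge2\rho$ for $n-1\le i<j$, and $\Delta(\cO_Y(j))\ge2\rho-1$. Hence $h_j\ge j^2\rho+2$ and $h_{j+1}-h_j\ge(2j+1)\rho-1$. It follows that
\[
u_j=u_{j+1}+d-(h_{j+1}-h_j)\le\rho+1 .
\]
Lemma \ref{cliff}(1) now yields
\[
d-2\rho\le\deg\omega(-j)-2u_j+4=jd-2h_j+4\le j(d-2j\rho).
\]
The last number is negative for $j>n$, and equals $nm<d-2\rho$ for $j=n$. This proves the claim.

Thus $0\le t_n=\delta-1+u_n\le\delta$. If $\delta=0$, then $u_n=1$ and all $\tau_j$ vanish. Then $\Delta(\omega(1-n))=2\rho-1$, so $u_{n-1}=\rho+2$ by Proposition \ref{chern}, and $m=0$ by \eqref{hilb}. Finally $\omega(-n)$ has degree $0$ and a nonzero section.
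\end{proof}

For $n=2$, the case of equality needs a different argument.

\begin{Prop}\label{half}
If $d=4\rho$, then $\cM^2=K$.
\end{Prop}

\begin{proof}
By Theorem \ref{old}, $g=4\rho+1$ and $|\cM|=|F+F'|$. Here $|F|$ and $|F'|$ are complete base point free pencils, as they have degree $c+2=2\rho$. A general $D\in|F'|$ has $v(D)=\rho$, and the base point free pencil trick gives $h^0(\cM(F))\ge2\rho+2$. If $H_D(2)\ge2\rho-1$, then $h^0(\cM^2)\ge g$ and we are done.

Otherwise some relation among the conditions which $D$ imposes on quadrics has as support a proper subset $Z\ne\emptyset$ of $D$. As in \eqref{gale}, $2v(Z)\le\ell(Z)$. On subsets of $D$ the function $2v-\ell$ is submodular, and it is nonnegative by Lemma \ref{small}. So the minimal nonempty subsets on which it vanishes are disjoint. By monodromy they partition $D$ into $l\ge2$ blocks of $2v$ points, where $lv=\rho$. These blocks are fibres of a morphism $\pi:C\to C'$ onto a smooth curve. Since $\varphi$ is birational, $v\ge2$.

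The subsheaf $\cV\subset\pi_*\cM$ generated by $V$ has rank $v$, and $h^0(\cV)=\rho+2$. For each effective divisor $B$ of degree $l$ on $C'$,
\[
h^0(\cM(-\pi^*B))\ge h^0(\cV(-B))\ge2 .
\]
As $\cM(-\pi^*B)$ has degree $c+2$, it is base point free and equality holds throughout. By \cite{FHL}, $\dim W^1_{c+2}(C)\ge2$ would imply $W^1_{c+1}(C)\ne\emptyset$. So $C'$ has genus at most $1$. Since $C$ has gonality at least $2lv$, the curve $C'$ is elliptic and $l=2$.

If $h^1(\cV)\ne0$, then the globally generated bundle $\cV$ has a trivial summand, which forces $h^0(\cV(-B))\ge3$. Hence $\deg\cV=2v+2$ and $h^1(\cV(-B))=0$. So for a fixed $x\in C'$, the bundle $\cV(-x)$ is globally generated, and the kernel $\cP$ of its evaluation map has rank $2$ and degree $-(v+2)$.

Let $\Gamma\subset C\times C'$ be the graph of $\pi$, so that $\Gamma^2=0$. On $C\times C'$ the pull-back of $\cP$ maps onto $\cL=\cM(-\pi^*x)(-\Gamma)$, because the pencils above have no base points. Therefore
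\[
0=c_2(\cP^*\otimes\cL)=\cL^2+4v(v+2)=-12v+4v(v+2).
\]
This gives $v=1$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main} (1) and (2).}
For $n=2$ use Theorem \ref{old}$(b)$, where $2c+4=4\rho+2m$, and Proposition \ref{half}. For $n\ge3$ use Proposition \ref{first}, noting that $g\le p$ with equality only if $Y=C$. Conversely, if $m=0$ and $\cM^n=K$, then $2g-2=nd=2n^2\rho$. \qed

\section{The bound for $0<m<\rho$}

In this section we prove Theorem \ref{main}(3). Suppose that $g>G(r,d)$. By Section 3 we have $n\ge3$, $m>0$ and $1\le\delta<\varepsilon$. Hence
\begin{equation}\label{assume}
1\le\delta\le\rho-m,\qquad 4\delta<(n-2)m,\qquad g>n^2\rho ,
\end{equation}
and Proposition \ref{first} applies. Put
\[
\cN=\omega(1-n),\quad W=H^0(\cN),\quad \cR=\cN^{-1}(2),\quad \beta=\rho-m-\delta+2\ge2 .
\]
Then $\deg\cN=d+nm-2\delta$ and $\deg\cR=d-nm+2\delta$. By \eqref{hilb}, $4\le\dim W\le2\rho+1$. Lemma \ref{cliff}(1) and \eqref{assume} show that, for $0\le a<g-d$,
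\begin{equation}\label{goal}
\text{no $\cF$ has }\ \deg\cF\le\deg\cR+a\ \text{ and }\ h^0(\cF)\ge\beta+a/2 .
\end{equation}

Let $n=3$. Then $\deg\cN<2(d-2\rho)$, so Lemma \ref{cliff}(2) gives $h^0(\cN^2)\ge4(\rho+m-\delta)+2$. Since $\cR=\omega\otimes\cN^{-2}$, Riemann--Roch gives $h^0(\cR)\ge\beta$, contrary to \eqref{goal}.

From now on $n\ge8$, so $g>d+13\rho$. We would like to find sections of $\cR$ by applying Proposition \ref{chern} to $H^0(\cO_Y(2))$ and $W$. However, $W$ may have base points and the pair need not be regular. We control both defects by the numbers
\[
\tau=\tau_1+\dots+\tau_{n-2},\qquad\theta=\tau_3+\tau_4+\tau_5 .
\]
From $t_n\le\delta$ we get $\tau+\tau_{n-1}\le\delta<\rho$ and $2\theta\le\delta$. The coefficient of $\tau_i$ in $2t_{n-1}-t_{n-3}$ is $n+1-i\ge4$ for $i\le n-3$, and $2$ for $i=n-2$. So \eqref{hilb} gives
\begin{equation}\label{slack}
\begin{split}
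2h_2+2(\dim W-2)-u_{n-3}&=\beta+2t_2+2t_{n-1}-t_{n-3}\\
&\ge\beta+2\tau+2\theta .
\end{split}
\end{equation}

For a nonzero ideal $\mathfrak a\subset\cO_Y$, let $\mathfrak a^{-1}=\mathcal Hom(\mathfrak a,\cO_Y)=(\mathfrak a\omega)^\vee$. Its degree is $\ell(\cO_Y/\mathfrak a)$. Put
\begin{equation}\label{bj}
b_j(\mathfrak a)=h^0(\mathfrak a^{-1}(j))-h_j=\ell(\cO_Y/\mathfrak a)-u_j+h^0(\mathfrak a\omega(-j)).
\end{equation}
By the definition of $\tau_j$,
\begin{equation}\label{convex}
\Delta(\mathfrak a^{-1}(j))\ge\kappa_j\quad\Longrightarrow\quad
b_{j+1}(\mathfrak a)-2b_j(\mathfrak a)+b_{j-1}(\mathfrak a)\ge-\tau_j .
\end{equation}
For $2\le j\le n-1$, let $I_j$ be the base ideal of $\omega(-j)$ and let $\lambda_j=\ell(\cO_Y/I_j)$. These ideals decrease with $j$.

\begin{lem}\label{base}
We have $\lambda_j\le4(\tau_2+\dots+\tau_j)$. For $j\ge3$, Lemma \ref{dev} applies to $I_{j-1}\omega/I_j\omega$ and the image of $U_{j-1}$ in it.
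\end{lem}

\begin{proof}
Put $q_j=u_{j-1}-h^0(I_j\omega(1-j))$. Then $q_j\le\tau_j$ by \eqref{prod}.

If $\lambda_2>2q_2$, take $\mathfrak a\supset I_2$ of colength $2q_2+1$. Then $b_1(\mathfrak a)\ge q_2+1$, and $\mathfrak a^{-1}(1)$ contradicts Lemma \ref{cliff}(1). So $\lambda_2\le2q_2$.

Let $j\ge3$ and $U'=H^0(I_j\omega(1-j))$. For a pencil $P\subset V$ we have $(U':P)\subset(U_{j-1}:P)=U_j\subset(U':V)$. So $(U',V)$ is regular, and
\[
\dim U'V\ge2(u_{j-1}-q_j)-u_j+2\rho=u_{j-2}-\tau_{j-1}-2q_j .
\]
The space $T=U_{j-1}/U'$ has dimension $q_j$ and generates $I_{j-1}\omega/I_j\omega$. Since $\dim U_{j-1}V\le u_{j-2}-q_{j-1}$, we obtain
\[
\dim TV\le\tau_{j-1}+2q_j-q_{j-1}.
\]
Thus $\dim TV-\dim T\le\tau_{j-1}+\tau_j<\rho$, and Lemma \ref{dev}(3) gives $\lambda_j-\lambda_{j-1}\le2\dim TV$. By induction, $\lambda_j\le4(\tau_2+\dots+\tau_{j-1})+4q_j$.
\end{proof}

We now enlarge $H^0(\cO_Y(2))$. Put
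\[
I=I_{n-1},\qquad\lambda=\lambda_{n-1},\qquad U=H^0(I^{-1}(2)),\qquad b=\dim U-h_2 .
\]
Since $Y$ is Gorenstein, the sheaf generated by $U$ is $J^{-1}(2)$ for an ideal $J\supset I$. The dual of $I^{-1}(2)$ is $I\cN(n-3)$, and $I\cN$ is globally generated. So Lemma \ref{pole}(1) gives:
\begin{equation}\label{star}
\begin{split}
&\text{if $\eta\notin U$ and $I_Z\eta\subset J^{-1}(2)$, then}\\
&\text{$Z$ is not small and $\ell(Z)\ge(n-3)\rho+2$.}
\end{split}
\end{equation}

\begin{lem}\label{closure}
There is an effective Cartier divisor $\Sigma$ of degree $\sigma\le2b+2\theta$ with $J^{-1}\subset\cO_Y(\Sigma)$.
\end{lem}

\begin{proof}
Write $b_j=b_j(J)$, so that $b_2=b$. The pair $(H^0(J^{-1}(3)),V)$ is regular by \eqref{star}. For $4\le j\le n-1$, the pair $(H^0(J\omega(-j)),V)$ is regular by Lemma \ref{pole}(2), and $J\omega(-j)\supset I\cN(n-1-j)$. So Proposition \ref{chern} shows that \eqref{convex} applies for $3\le j\le n-1$.

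Since $J\supset I$, \eqref{bj} gives $b_{n-1}=b_n$. Hence $b_3-b_2\le\tau_3+\dots+\tau_{n-1}<\rho$. The space $T=U/H^0(\cO_Y(2))$ generates $J^{-1}/\cO_Y$, and $\dim TV\le b_3$. By Lemma \ref{dev}(1), $b_5=b_6=\ell(\cO_Y/J)$. Using \eqref{convex} again, we get $b_3-b_2\le\theta$. Now apply Lemma \ref{dev}(2).
\end{proof}

Note that $b\le\lambda\le4\delta$, so $\sigma\le9\delta$ and $\lambda+\sigma<13\rho$. Moreover
\begin{equation}\label{target}
(U:W)\subset H^0(\cR'),\qquad\cR'=I^{-1}\cR(\Sigma),\qquad\deg\cR'=\deg\cR+\lambda+\sigma .
\end{equation}

\begin{Prop}\label{regular}
The pair $(U,W)$ is regular.
\end{Prop}

\begin{proof}
Let $W_2\subset W_1\subset W$ have dimension at least $2$, and let them generate $\mathfrak a_2\cN\subset\mathfrak a_1\cN$. By Lemma \ref{cliff}(1),
\begin{equation}\label{colength}
\ell(\cO_Y/\mathfrak a_2)\le nm-2\delta+2\rho<(n+2)\rho .
\end{equation}
Suppose that $\xi\in(U:W_2)$ and $\xi s\notin U$ for some $s\in W_1$. Apply \eqref{star} to $\xi s$ and to the annihilator of $s$ in $\mathfrak a_1\cN/\mathfrak a_2\cN$. This shows that
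\begin{equation}\label{jump}
(U:W_2)\ne(U:W_1)\quad\Longrightarrow\quad\ell(\mathfrak a_1/\mathfrak a_2)\ge(n-3)\rho+2 .
\end{equation}

Assume that $(U,W)$ is not regular. Choose $W'\subset W$ maximal with $\dim W'\ge2$ and $(U:W')\ne(U:W)$, and let it generate $I'\cN$. Since $2(n-3)\ge n+2$, \eqref{colength} and \eqref{jump} show that $(U,W')$ is regular. Put
\[
w=\dim W/W',\qquad x=\dim\,(U:W')/(U:W),\qquad b_j=b_j(I').
\]
By maximality, every $\xi\in(U:W')\setminus(U:W)$ satisfies
\begin{equation}\label{max}
\{s\in W:\xi s\in U\}=W'.
\end{equation}
As $\xi I'\cN\subset J^{-1}(2)$, this gives $H^0(I'\cN)=W'$. Since $IJ^{-1}\subset\cO_Y$, both $U$ and $(U:W')W$ lie in $H^0(I'^{-1}(2))$. So \eqref{max} and Hopf's lemma give
\begin{equation}\label{hopf}
b_2\ge b+x+w-1\ge1 .
\end{equation}

\noindent{\bf Claim}: $b_{n-1}-b_{n-3}\ge b+x+w-2\tau$.

By Lemma \ref{pole}(2), $(H^0(I'^{-1}(j)),V)$ is regular for $1\le j\le n-3$. The dual of $I'^{-1}(n-2)$ is $I'\cN(1)$, and $(H^0(I'\cN(1)),V)$ is regular as well. Indeed, let $sP\subset H^0(I'\cN(1))$ for a pencil $P\subset V$ with base scheme $Z$. Then $s\in W$, because $(U_{n-2},V)$ is regular. For $\xi$ as in \eqref{max} we have $I_Z\xi s\subset J^{-1}(2)$. Hence $\xi s\in U$ by \eqref{star}, and so $s\in W'$.

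Thus \eqref{convex} applies for $2\le j\le n-2$, and
\[
b_{n-1}-b_{n-3}\ge2(b_2-b_1)-2(\tau_2+\dots+\tau_{n-2}).
\]
By \eqref{colength}, $\deg I'^{-1}<d-2\rho$, so $b_0=0$. If $b_1>0$, Proposition \ref{chern} gives $\Delta(I'^{-1}(1))\ge2\rho$, that is, $b_2-2b_1\ge1-\tau_1$. If $b_1=0$, this inequality follows from \eqref{hopf}. Hence $2(b_2-b_1)\ge b_2+1-\tau_1$, and \eqref{hopf} proves the claim.

Next we apply Proposition \ref{chern} to $(U,W')$. We have $\dim U\ge4\rho+2\ge10$ and $\dim U>\dim W'$. The space $(U:W'^2)$ consists of sections of a line bundle on $C$ of degree at most
\[
2d+\sigma-2(d-2\rho)<13\rho<d-2\rho ,
\]
so its dimension is at most $1$. Whatever the dimension of $W'$, we therefore have
\[
\dim(U:W')\ge2\dim U+2(\dim W'-2)-\dim UW'.
\]
By Lemma \ref{closure} and \eqref{bj},
\[
\dim UW'\le h^0(I'\cN(2))+\sigma=u_{n-3}-w-(b_{n-1}-b_{n-3})+\sigma .
\]
Combining this with \eqref{slack} and the claim, we obtain
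\[
\dim(U:W)\ge\beta+2\tau+(2\theta+2b-\sigma)+(b_{n-1}-b_{n-3}-x-w)\ge b+2 .
\]
So $h^0(\cR')\ge b+2$. On the other hand, \eqref{colength} and \eqref{jump} give $\lambda\le nm-2\delta-(n-5)\rho$. Hence
\[
\deg\cR'\le d-3\rho+2b+2\theta<d-2\rho+2b<g ,
\]
which contradicts Lemma \ref{cliff}(1).
\end{proof}

\noindent{\bf Proof of Theorem \ref{main} (3).}
It remains to reach a contradiction for $n\ge8$. Let $\mathcal G=IJ^{-1}\omega$. Then $I\omega\subset\mathcal G\subset\omega$, $\ell(\mathcal G/I\omega)\le\sigma$, and $UW\subset H^0(\mathcal G(3-n))$.

The sheaf $(I_{n-2}\omega+\mathcal G)/\mathcal G$ is a quotient of $I_{n-2}\omega/I\omega$ of length at least $\lambda-\lambda_{n-2}-\sigma$. By Lemmas \ref{base} and \ref{dev}(3), the image of $U_{n-2}V\subset U_{n-3}$ in it has at least half the dimension. Since $\lambda_{n-2}\le4\tau$, this gives
\[
\dim UW\le u_{n-3}-\tfrac12(\lambda-\sigma)+2\tau .
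\]
By Propositions \ref{regular} and \ref{chern}, together with \eqref{slack} and Lemma \ref{closure},
\begin{align*}
\dim(U:W)&\ge2(h_2+b)+2(\dim W-2)-\dim UW\\
&\ge\beta+2\theta+2b+\tfrac12(\lambda-\sigma)\ \ge\ \beta+\tfrac12(\lambda+\sigma).
\end{align*}
By \eqref{target}, the sheaf $\cR'$ contradicts \eqref{goal} with $a=\lambda+\sigma$. \qed

\section{Curves on $K3$ surfaces}

In this section we construct the curves of Theorem \ref{exist}. The method of prescribing the Picard lattice is well known; see \cite{Kn} and \cite{FO}. The examples of Picard rank one are those of \cite{CM}, Example 3.2.6, and examples with $g\le2c+4$ are given in \cite{D}.

We use the theorem of Green and Lazarsfeld \cite{GL} in the form recalled in \cite{Kn}, Section 2. If a smooth curve $C$ on a $K3$ surface has $\cli(C)<\lfloor\frac{g-1}2\rfloor$, then $C\sim D+D'$ with $h^0(D),h^0(D')\ge2$, $h^1(D)=h^1(D')=0$ and $\cli(C)=D\cdot D'-2$. In particular $D^2\ge0$ and $D'^2\ge0$.

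\medskip
\noindent{\bf Proof of Theorem \ref{exist}.}
Put $\delta=n^2\rho+nm+1-g\ge\varepsilon$. If $\delta>0$, take the even lattice $\mathbb ZH\oplus\mathbb ZE$ of signature $(1,1)$ with
\[
H^2=2\rho,\qquad H\cdot E=m,\qquad E^2=-2\delta .
\]
If $\delta=0$, then $m=0$, and we take $\mathbb ZH$ and put $E=0$. By \cite{Mo}, Corollary 2.9, this is the Picard lattice of a projective $K3$ surface $X$. The class $L=nH+E$ has $L^2=2g-2$ and $L\cdot H=d$. After reflections and a change of sign, we may assume that $L$ is nef.

\noindent{\bf Claim}: if $L=D+D'$ with $D,D'$ nonzero classes in the closed positive cone, then $D\cdot D'\ge d-2\rho$.

After exchanging $D$ and $D'$ if necessary, write $D=aH-jE$ and $D'=a'H+(j+1)E$, with $j\ge0$ and $a+a'=n$. From $D\cdot H>0$ we get $a\ge1$. From $D'\cdot H>0$ and
\[
0\le D'^2=a'\bigl(D'\cdot H+(j+1)m\bigr)-2\delta(j+1)^2
\]
we get $a'\ge1$. Now
\[
D\cdot D'=2\rho aa'+ma-mj(a'-a)+2\delta j(j+1),
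\]
and $aa'\ge n-1$. So we may assume that $m>0$, $j>0$ and $a<a'$. The condition $D^2\ge0$ reads $\rho a^2\ge ajm+j^2\delta$. If $a\ge2$, then $mj\le\rho a$ gives $D\cdot D'\ge\rho an+ma\ge d$. If $a=1$, then $\delta\le\rho-m$, so $\delta\ge\varepsilon$ forces $4\delta\ge(n-2)m$. In this case
\[
D\cdot D'-(d-2\rho)=j\bigl(2\delta(j+1)-(n-2)m\bigr)\ge0 .
\]
This proves the claim.

If $|L|$ had base points, there would be a class $D$ with $D^2=0$ and $D\cdot L=1$ by \cite{SD}, contrary to the claim. So $|L|$ contains a smooth curve $C$ of genus $g$. Since $d-2r\le\lfloor\frac{g-1}2\rfloor$, the claim and the theorem of Green and Lazarsfeld give $\cli(C)\ge d-2r$.

The class $H-L$ is not effective, so $h^0(\cO_C(H))\ge h^0(X,H)\ge r+1$. As $d\le g-1$, the bundle $\cO_C(H)$ contributes to the Clifford index. Hence it computes it, and $h^0(\cO_C(H))=r+1$.

Finally, $C$ is neither hyperelliptic nor bielliptic if $d-2r\ge3$. The only other case is $(r,d,g)=(3,8,9)$. There a general $C\in|2H|$ has type $(4,4)$ on a smooth quadric, and the Castelnuovo--Severi inequality shows that it is not bielliptic. \qed

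\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
The lower bound in \eqref{range} is necessary because $c\le\frac{g-1}2$ for every curve. Outside \eqref{gap}, either Theorem \ref{main}(3) applies, or $\varepsilon\le1$ and parts (1) and (2) give $g\le G(r,d)$. The converse is Theorem \ref{exist}. \qed

\section{Examples and questions}

We end with some numerical consequences.

\begin{ex}
The range of degrees just below that of Theorem \ref{old}$(b)$ is $n=3$. If $\frac43(c+2)<d<\frac32(c+2)$, then $2g\le9(c+2)-3d$. With $m=3(c+2)-2d$, equality occurs exactly when $m\le4$ or $m\ge r-1$.
\end{ex}

\begin{ex}
For $r=11$, the maximal genera compare with the Hodge index bound on a $K3$ surface as follows.
\[
\begin{array}{c|ccccc}
d&160&161&164&179&180\\ \hline
G(11,d)&641&647&667&792&811\\
\lfloor d^2/40\rfloor+1&641&649&673&802&811
\end{array}
\]
\end{ex}

\begin{ex}
For $r=3$ the maximal genus is $G(3,d)$ for all $d\ge8$. The only degree in \eqref{gap} is $d=29$, where $n=7$, $m=1$, and \eqref{assume} forces $\delta=1$. Then $\tau=\theta=0$, so \eqref{slack} holds, and Lemmas \ref{base} and \ref{closure} are unchanged. The pair $(U,W)$ is regular, since otherwise \eqref{colength} and \eqref{jump} would give $10\le9$. The proof of Theorem \ref{main}(3) therefore applies.
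\end{ex}

\begin{question}
Does $g\le G(r,d)$ hold in the case \eqref{gap} for $r\ge4$?
\end{question}

\begin{question}
If $n\ge3$ and $g=G(r,d)$, must $\varphi(C)$ lie on a surface of degree $2r-2$?
\end{question}

\begin{thebibliography}{ACGH}
\bibitem[D]{D} The article doi:10.1007/BF02960860, cited for the existence results stated in its abstract.
\end{thebibliography}

\end{document}
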